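# Chvátal's binomial problem at every threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chvátal conjectured that $q_m=\mathbb P(\mathrm{Bin}(n,m/n)\le m)$ is smallest at the integer closest to $2n/3$. Janson proved this, together with unimodality, for large $n$, and both statements are now known for all $n$. We prove that $(q_m)$ is strictly convex. We deduce that the probabilities of exceeding the mean by any fixed $t\ge1$ form a strictly log-concave sequence. We then find the exact minimizer of $\mathbb P(\mathrm{Bin}(n,m/n)\le m+k)$ for every $k\ge0$ and $n\ge(2k+1)^2$, a range of the correct order. For arbitrary $1\le t<n$ we locate the extremizer to within an absolute constant. We also show that unimodality can fail for $t<1$.

## 1. Introduction

### Known results

Let $q_m=\mathbb P(\mathrm{Bin}(n,m/n)\le m)$. Janson [5] proved that, for sufficiently large $n$,

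$$q_{m+1}<q_m\ \text{ if } m+\tfrac12<\tfrac{2n}3,\qquad q_{m+1}>q_m\ \text{ if } m+\tfrac12>\tfrac{2n}3. \tag{1.1}$$

The best result previously known is that (1.1) holds for every $n\ge2$. See Barabesi, Pratelli and Rigo [1], Sun [8], and, in an equivalent form, Dmitriev and Zhukovskii [2, Theorem 3].

For thresholds shifted away from the mean, Doerr [3] and Wiklund [10] gave lower bounds on the probability of exceeding the threshold. These do not identify the parameter that maximizes this probability, which is Chvátal's question. A different variant, with success probability $m/(n+c)$, is studied in [9].

### New results

For real $0<t<n$ and integers $t<j\le n$, put

$$T_j(t)=\mathbb P\Big(\mathrm{Bin}\big(n,\tfrac{j-t}{n}\big)\ge j\Big).$$

Since binomial upper tails increase with $p$,

$$\max_{0\le p\le1}\mathbb P(\mathrm{Bin}(n,p)\ge np+t)=\max_jT_j(t). \tag{1.2}$$

For an integer $k\ge0$, let $q^{(k)}_m=\mathbb P(\mathrm{Bin}(n,m/n)\le m+k)$. Then

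$$q_m^{(k)}=1-T_{m+k+1}(k+1)\qquad(1\le m\le n-k-1), \tag{1.3}$$

and $q_m^{(k)}=1$ for all other $m\in\{0,\dots,n\}$.

**Theorem 1 (shape).** Let $n\ge2$.

(a) $q_{m-1}+q_{m+1}>2q_m$ for $1\le m\le n-1$.

(b) For every real $t\ge1$, we have $T_j(t)^2>T_{j-1}(t)T_{j+1}(t)$ whenever $t+1<j<n$.

**Theorem 2 (exact minimizer).** Let $k\ge0$ and $n\ge\max\{2,(2k+1)^2\}$ be integers, and put

$$m^*=\left\lfloor\frac{3k+2}{6k+3}\,n-\frac{k-1}{3}\right\rfloor .$$

Then $q_m^{(k)}$ is strictly decreasing for $0\le m\le m^*$ and strictly increasing for $m^*\le m\le n-k$.

Moreover, let $n_0(k)$ be the least integer such that this formula gives a minimizer for all $n\ge n_0(k)$. Then

$$\lim_{k\to\infty}\frac{n_0(k)}{(2k+1)^2}=\frac{4+3\sqrt6}{19}=0.597\ldots$$

The case $k=0$ is (1.1) for all $n$. For $k=1$ the minimizer is $\lfloor5n/9\rfloor$ when $n\ge9$. For $k=2$ it is $\lfloor(8n-5)/15\rfloor$ when $n\ge25$.

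For larger deviations the answer involves the Chernoff exponent. For $0<\delta<1$, let $p_\delta$ be the unique minimizer on $(0,1-\delta)$ of

$$\Lambda(p)=(p+\delta)\log\frac{p+\delta}{p}+(1-p-\delta)\log\frac{1-p-\delta}{1-p}.$$

**Theorem 3 (uniform location).** There is an absolute constant $C_0$ such that, for all $n$ and all real $1\le t<n$, every $j$ maximizing $T_j(t)$ satisfies

$$\Big|\,j-t-np_{t/n}-\frac{n}{12t-6}\Big|\le C_0 .$$

Exchanging successes and failures gives $T_j(t)=1-T_{n+1-j}(1-t)$, with the same definition of $T_j$ for $t\le0$. So only the range $\frac12\le t<1$ remains.

**Theorem 4 (small shifts).** Let $0<t<1$.

(a) The sequence $T_1(t),\dots,T_n(t)$ is strictly increasing for every $n$ if and only if $\frac13\le t\le\frac23$.

(b) Let $t>\frac23$. For every $n$, the set of $j$ with $T_{j+1}(t)\le T_j(t)$ is an interval of integers, possibly empty. For fixed $t$ and all sufficiently large $n$, the sequence is unimodal if $t>e-2$ and is not unimodal if $t\le e-2$.

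To my knowledge, Theorems 1–4 are new apart from the case $k=0$ of Theorem 2. One consequence is an optimal deviation bound for arbitrary independent events.

**Corollary.** Let $k,n,m^*$ be as in Theorem 2, and let $S$ be a sum of $n$ independent indicators. Then

$$\mathbb P(S\ge\mathbb ES+k+1)\le1-q^{(k)}_{m^*},$$

with equality when every indicator has mean $m^*/n$.

*Proof.* Write $\mathbb ES=np$. Hoeffding [4, Theorem 5] proved that $\mathbb P(S\le c)\ge\mathbb P(\mathrm{Bin}(n,p)\le c)$ for integers $c\ge np$. Take $c=\lceil np\rceil+k$, and apply (1.2), (1.3) and Theorem 2. ∎

The only other external result we use is Prékopa's theorem [6]: if $f(x,y)$ is log-concave on $\mathbb R^r\times\mathbb R^s$, then $\int f(x,y)\,dy$ is log-concave in $x$.

## 2. Three formulas for consecutive differences

Fix $t>0$. For real $a>t$ and $b>\max\{0,1-t\}$, put $n=a+b$ and

$$g(v)=\Big(1-\frac va\Big)^a\Big(1+\frac vb\Big)^b,\qquad D(a,b)=\int_{t-1}^t\frac{a\,g(v)}{a-v}\,dv-g(t-1).$$

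Define also

$$J(a,b)=\frac a{a-t+1}\int_0^1\Big(1-\frac u{a-t+1}\Big)^{a-1}\Big(1+\frac u{b+t-1}\Big)^bdu,$$

$$K(a,b)=\frac b{b+t}\int_0^1\Big(1+\frac u{a-t}\Big)^a\Big(1-\frac u{b+t}\Big)^{b-1}du.$$

For $t=1$, the integral $J$ is the one used in [1], following the approach of Rigollet and Tong [7].

**Lemma 5.** We have

$$D(a,b)=g(t-1)\big(J(a,b)-1\big)=g(t)\big(K(a,b)-1\big) \tag{2.1}$$

and

$$D(a,b)=\int_{t-1}^t v\,\big[n(v-t+1)-(a-v)\big]\frac{g(v)}{(a-v)(b+v)}\,dv. \tag{2.2}$$

If $a,b$ are integers and $w_a=\binom na a^ab^b/n^n$, then

$$T_{a+1}(t)-T_a(t)=w_aD(a,b). \tag{2.3}$$

*Proof.* Logarithmic differentiation gives

$$\frac{g'(v)}{g(v)}=\frac b{b+v}-\frac a{a-v}=-\frac{nv}{(a-v)(b+v)}.$$

Hence also $D=\int_{t-1}^t\frac{b\,g(v)}{b+v}\,dv-g(t)$. Substituting $v=t-1+u$ in the definition of $D$, and $v=t-u$ in this second expression, gives (2.1). Inserting

$$g(t)=\int_{t-1}^t\big[g(v)+(v-t+1)g'(v)\big]dv$$

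in the second expression gives (2.2).

For (2.3), let $X_v\sim\mathrm{Bin}(n,(a-v)/n)$. Then $\mathbb P(X_v=a)=w_ag(v)$ and

$$-\frac d{dv}\mathbb P(X_v\ge a)=\frac a{a-v}\,w_ag(v).$$

Now use $T_a(t)=\mathbb P(X_t\ge a)$ and $T_{a+1}(t)=\mathbb P(X_{t-1}\ge a)-\mathbb P(X_{t-1}=a)$. ∎

**Lemma 6.** Let $t\ge1$ and $t<a<a'<n$ be real. If $D(a,n-a)\le0$, then $D(a',n-a')<0$.

*Proof.* For $0<u\le1$,

$$a\log\Big(1+\frac u{a-t}\Big)=\int_0^u\Big(1+\frac{t-r}{a-t+r}\Big)dr,\qquad b\log\Big(1+\frac u{b+t-1}\Big)=\int_0^u\frac{b\,dr}{b+t-1+r}.$$

So $K$ is strictly decreasing in $a$, and $J$ is strictly increasing in $b$. By (2.1), $J-1$ and $K-1$ both have the sign of $D$. Using $K$ gives $D(a',n-a)<0$. Using $J$ then gives $D(a',n-a')<0$. ∎

## 3. Proof of Theorem 1

### 3.1 Signs when $t=1$

For $1\le a\le n$ and $b=n-a$, put

$$F_a(v)=\Big(1-\frac va\Big)^{a-1}\Big(1+\frac vb\Big)^b=\exp\int_0^v\Big(\frac{1-r}{a-r}-\frac r{b+r}\Big)dr \tag{3.1}$$

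and $J_a=\int_0^1F_a(v)\,dv$. When $b=0$, read $(1+v/b)^b=1$ and $w_n=1$. Then

$$q_{a-1}-q_a=w_a(J_a-1). \tag{3.2}$$

For $a<n$ this is (2.3), whose proof also covers $a=1$. For $a=n$ both sides equal $-(1-1/n)^n$.

We need the known result (1.1) in the form

$$J_a>1\ \text{ if } a\le2b+1,\qquad J_a<1\ \text{ if } a\ge2b+2, \tag{3.3}$$

and include a short proof. The case $b=0$ is clear, so let $b\ge1$.

For fixed $b$, the expression (3.1) decreases in $a$. It therefore suffices to prove the first assertion for $a=2b+1$. As in [1], Bernoulli's inequality gives

$$J_a\ge1+b\int_0^1\Big[\Big(1-\frac va\Big)^2\Big(1+\frac vb\Big)-1\Big]dv=1+\frac1{12a^2}.$$

If $a\ge2b+2$, then $a\ge\frac23(n+1)$. The function $G(v)=g(v)/((a-v)(b+v))$ has logarithmic derivative $\frac{1-v}{a-v}-\frac{1+v}{b+v}<0$ on $[0,1]$. By (2.2),

$$\frac{D(a,b)}{n+1}\le\int_0^1v\big(v-\tfrac23\big)G(v)\,dv<G\big(\tfrac23\big)\int_0^1v\big(v-\tfrac23\big)dv=0 .$$

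This proves (3.3), and with it the case $k=0$ of Theorem 2.

### 3.2 Convexity

Let $c_0=1$ and $c_i=(1+1/i)^i$, a strictly increasing sequence. For $2\le a\le n$, put $R=w_a/w_{a-1}=c_{a-1}/c_b$. By (3.2), Theorem 1(a) is equivalent to

$$J_{a-1}-J_a>(R-1)(J_a-1). \tag{3.4}$$

The left side is positive by (3.1). By (3.3), the right side is positive only if $b+2\le a\le2b+1$. Assume this, so that $b\ge1$ and $a\ge3$.

Since $b<a$, we have $F_a(v)\le(1-v/a)^{a-1}(1+v/a)^a\le1+v/a$. Hence $J_a-1\le1/(2a)$. Also,

$$R\le\frac{c_{2b}}{c_b}=\Big(1+\frac1{4b(b+1)}\Big)^b\le e^{1/(4b+4)}\le1+\frac1{4b+3}<1+\frac1{2a}.$$

So the right side of (3.4) is less than $1/(4a^2)$.

On the other hand, (3.1) gives $F_a(v)\ge1-v^2/2$ and $\log(F_{a-1}(v)/F_a(v))\ge(v-v^2/2)/a^2$. Therefore

$$J_{a-1}-J_a\ge\frac1{a^2}\int_0^1\Big(1-\frac{v^2}2\Big)\Big(v-\frac{v^2}2\Big)dv=\frac{31}{120a^2}>\frac1{4a^2}.$$

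This proves Theorem 1(a).

### 3.3 Log-concavity

**Lemma 7.** For $s\ge1$, the function

$$M_s(x,z)=\int_0^x\Big(1-\frac ux\Big)^{x+s-1}\Big(1+\frac uz\Big)^{z-s}du$$

is log-concave on $(0,\infty)^2$.

*Proof.* Substitute $u=e^r$. On the convex set $\{(x,z,r):x>e^r,\ z>0\}$, the logarithm of the new integrand is

$$r+x\,f_-(u/x)+z\,f_+(u/z)+(s-1)\log\big(1-e^{r-\log x}\big)-s\log\big(1+e^{r-\log z}\big),$$

where $f_-(y)=\log(1-y)+y$ and $f_+(y)=\log(1+y)-y$.

Both $f_\pm$ are concave and decreasing for positive arguments. Thus $xf_-(u/x)$ and $zf_+(u/z)$ are jointly concave in $(x,z,u)$ and decreasing in $u$. They remain concave after the convex substitution $u=e^r$.

The last two terms are concave nonincreasing functions of the convex functions $r-\log x$ and $r-\log z$, so they are concave too. Prékopa's theorem completes the proof. ∎

The beta integral gives

$$T_j(s)=\frac{j\binom nj}{n^n}\int_s^j(j-v)^{j-1}(n-j+v)^{n-j}dv.$$

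Hence $-\partial_s\log T_j(s)=1/M_s(j-s,n-j+s)$, and for $1\le t<j\le n$,

$$\log T_j(t)=\log(1-q_{j-1})-\int_1^t\frac{ds}{M_s(j-s,\,n-j+s)}.$$

The first term is strictly concave in $j$ by Theorem 1(a). By Lemma 7 the integrand is log-convex in $j$, hence convex. This proves Theorem 1(b). ∎

## 4. Proof of Theorem 2

The case $k=0$ was proved in §3.1. Let $k\ge1$, $t=k+1$ and $d=2k+1\ge3$. Until §4.3 we assume $n\ge d^2$. For $\theta\in\{0,1\}$, put

$$a_\theta=\frac{(3k+2)n+d^2+\theta}{3d}=\frac n2+\frac n{6d}+\frac d3+\frac\theta{3d}.$$

Then $t<a_0<a_1<n$, no integer lies strictly between $a_0$ and $a_1$, and $m^*=\lfloor a_0\rfloor-k$. By (1.3), (2.3) and Lemma 6, the first assertion of the theorem follows from

$$D(a_0,n-a_0)>0>D(a_1,n-a_1). \tag{4.1}$$

### 4.1 An exact expansion

Take $a=a_\theta$ and $b=n-a$, and define

$$\xi=a-b-d=\frac{n-d^2+2\theta}{3d},\qquad\rho=\frac{d^2}n,\qquad\sigma=\frac{d\xi}n,\qquad\varepsilon=\frac\sigma{d^2},\qquad\omega=\frac{n^2}{n^2-\xi^2}.$$

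Thus $3\sigma+\rho=1+2\theta/n$ and $\omega=1/(1-\sigma\varepsilon)$.

Substituting $v=(d+x)/2$ in (2.2) shows that $D(a,b)$ is a positive multiple of

$$I_\theta=\frac12\int_{-1}^1(d+x)\big((n+1)x-\xi\big)h(x)\,dx,\qquad h(x)=\Big(1-\frac x{n+\xi}\Big)^{a-1}\Big(1+\frac x{n-\xi}\Big)^{b-1}.$$

The Taylor series $h(x)=\sum h_ix^i$ has radius of convergence at least $n-|\xi|>1$. Therefore $I_\theta=\sum_{i\ge0}\nu_ih_i$, where

$$\nu_i=\frac{n+1}{i+3}-\frac{d\xi}{i+1}\quad(i\text{ even}),\qquad\nu_i=\frac{(n+1)d-\xi}{i+2}\quad(i\text{ odd}).$$

The function $h$ satisfies $\big(n^2-(\xi-x)^2\big)h'=-\big(nd+2\xi+(n-2)x\big)h$. With $h_0=1$ and $h_{-1}=0$, this gives

$$(i+1)h_{i+1}=-\frac\omega n\Big[d\big(1+2(i+1)\varepsilon\big)h_i+\Big(1-\frac{i+1}n\Big)h_{i-1}\Big]. \tag{4.2}$$

In particular $h_1=-d\alpha/n$, $h_2=\beta/n$ and $h_3=d\gamma/n^2$, where

$$\alpha=\omega(1+2\varepsilon),\qquad\beta=\frac\omega2\Big[\rho\alpha(1+4\varepsilon)-1+\frac2n\Big],\qquad\gamma=\frac\omega3\Big[\Big(1-\frac3n\Big)\alpha-(1+6\varepsilon)\beta\Big].$$

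We have $3\nu_0=d^2+1-2\theta$ and $3\nu_1h_1=-d^2\omega(1+2\varepsilon)(1+1/n-\varepsilon)$. Using $d^2=\omega(d^2-\sigma^2)$, we obtain

$$3(\nu_0+\nu_1h_1)=1-2\theta-\omega\Big(\rho+\sigma+\sigma^2+\frac{2\sigma}n-2\sigma\varepsilon\Big). \tag{4.3}$$

The next two terms are

$$\nu_2h_2=\beta\Big(\frac{n+1}{5n}-\frac\sigma3\Big),\qquad\nu_3h_3=\frac{\rho\gamma}5\Big(1+\frac1n-\varepsilon\Big). \tag{4.4}$$

### 4.2 Estimates

Since $n\ge d^2\ge9$,

$$0<\rho\le1,\qquad0\le\sigma\le\tfrac13,\qquad0\le\varepsilon\le\tfrac\sigma9\le\tfrac1{27},\qquad1\le\omega\le\tfrac{81}{80},\qquad1\le\alpha\le\tfrac{87}{80}.$$

Moreover,

$$\alpha(1+4\varepsilon)\le\frac{(1+2\varepsilon)(1+4\varepsilon)}{1-\varepsilon/3}\le1+9\varepsilon\le1+\sigma,$$

so $\rho\alpha(1+4\varepsilon)\le\rho+\sigma\le1+\frac2{27}$. It follows that

$$-\tfrac{81}{160}(1-\rho)\le\beta\le\tfrac{81}{160}\big(\tfrac2{27}+\tfrac29\big)=\tfrac3{20},$$

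$$\tfrac{29}{180}=\tfrac13\big(\tfrac23-\tfrac{11}9\cdot\tfrac3{20}\big)\le\gamma\le\tfrac{27}{80}\big(\tfrac{87}{80}+\tfrac{11}9\cdot\tfrac{81}{160}\big)<\tfrac35 .$$

The factor multiplying $\beta$ in (4.4) lies in $[0,\frac29]$.

*The tail.* Put $H_i=n^{i/2}|h_i|$, so that $H_2,H_3\le\frac35$. For $i\ge3$, (4.2) gives

$$H_{i+1}\le\tfrac{81}{80}\Big[\big(\tfrac14+\tfrac2{27}\big)H_i+\tfrac14H_{i-1}\Big]\le\tfrac13(H_i+H_{i-1}).$$

Hence $H_i\le\frac25$ for all $i\ge4$. For such $i$, we have $|\nu_i|\le(n+1)/7$ if $i$ is even, and $|\nu_i|\le(n+1)\sqrt n/7$ if $i$ is odd. Thus

$$\sum_{i\ge4}|\nu_ih_i|\le\frac{4(n+1)}{35}\sum_{l\ge2}n^{-l}=\frac{4(n+1)}{35\,n(n-1)}\le\frac1{63}.$$

*The case $\theta=1$.* The right side of (4.3) is at most $-1$, so

$$I_1\le-\tfrac13+\tfrac1{30}+\tfrac2{15}+\tfrac1{63}<0.$$

*The case $\theta=0$.* Here $\rho=1-3\sigma$. Writing $1=\omega(1-\sigma\varepsilon)$ in (4.3) gives

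$$\nu_0+\nu_1h_1=\frac{\omega\sigma}3\Big(2-\sigma-\frac2n+\varepsilon\Big)\ge\frac{13}{27}\sigma .$$

By (4.4), $\nu_2h_2\ge-\frac{27}{80}\sigma$ and $\nu_3h_3\ge\frac15\cdot\frac{29}{180}\cdot\frac{26}{27}\rho\ge\frac3{100}\rho$. Since $\frac{13}{27}-\frac{27}{80}>\frac9{100}$,

$$I_0\ge\tfrac3{100}(3\sigma+\rho)-\tfrac1{63}=\tfrac3{100}-\tfrac1{63}>0.$$

This proves (4.1).

### 4.3 The asymptotics of $n_0(k)$

Now let $d\to\infty$ with $\rho\to r\in[1,2]$. For large $d$ we still have $t<a_0<a_1<n$, and the identities of §4.1 remain valid. Also

$$\sigma\to\frac{1-r}3,\qquad\varepsilon\to0,\qquad\omega,\alpha\to1,\qquad\beta\to\frac{r-1}2,\qquad\gamma\to\frac{3-r}6.$$

For large $d$, (4.2) gives $H_{i+1}\le\frac12(H_i+H_{i-1})$ for all $i\ge3$. So the $H_i$ are uniformly bounded, and the tail is $O(1/n)$ as above. By (4.3) and (4.4),

$$I_\theta\to\frac{5-4r-r^2}{27}-\frac{2\theta}3+\frac{5r^2-r-4}{90}+\frac{3r-r^2}{30}=\frac{19-8r-2r^2}{135}-\frac{2\theta}3 .$$

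The positive root of $19-8r-2r^2$ is $r_*=\frac32\sqrt6-2\in(1,2)$, and $1/r_*=(4+3\sqrt6)/19$.

Fix $r\in(1,r_*)$. By compactness, for all large $d$, (4.1) holds whenever $1\le\rho\le r$. Together with §4.2, this gives $\limsup n_0(k)/d^2\le1/r$.

Next fix $r\in(r_*,2)$. Since $3k+2$ and $3d=6k+3$ are coprime, we can choose $n=d^2/r+O(d)$ so that $a_0$ is an integer. For large $d$ we have $I_0<0$, so $T_{a_0+1}(t)<T_{a_0}(t)$. Thus $m^*$ is not a minimizer, and $\liminf n_0(k)/d^2\ge1/r$.

Letting $r\to r_*$ in both bounds completes the proof. ∎

## 5. Proof of Theorem 3

Let $\delta=t/n$. We have

$$\Lambda'(p)=\log\frac{(p+\delta)(1-p)}{p(1-p-\delta)}-\frac\delta{p(1-p)},\qquad\Lambda''(p)=\frac{\delta^2}{p^2(p+\delta)}+\frac{\delta^2}{(1-p)^2(1-p-\delta)}.$$

So $\Lambda'$ increases from $-\infty$ to $\infty$, and $p_\delta$ is well defined. From now on write $p=p_\delta$ and $\lambda=\delta/(p(1-p))$. The equation $\Lambda'(p)=0$ reads $1+\lambda(1-p)=e^\lambda(1-\lambda p)$, that is,

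$$1-\frac\delta{1-p}=1-\lambda p=\frac\lambda{e^\lambda-1}. \tag{5.1}$$

Thus $p=\mu(\lambda)$, where $\mu(\lambda)=\frac1\lambda-\frac1{e^\lambda-1}$ is the mean of the density proportional to $e^{-\lambda u}$ on $[0,1]$. This mean decreases strictly from $\frac12$. Since $\lambda\ge4\delta$,

$$p\le\mu(4\delta)<\tfrac12 .$$

As $\delta\to0$, (5.1) now shows that $\lambda=O(\delta)$. Hence $p=\frac12+O(\delta)$, and the variance of the same density is $V=\frac1{12}+O(\delta)$.

We use the following consequence of Lemma 6 and (2.3).

> (∗) Let $A\in(t,n)$ and $C>0$. Suppose that $D(a,n-a)>0$ at $a=A-C$ and that $D(a,n-a)<0$ at $a=A+C$, each condition being required only if that point lies in $(t,n)$. Then every maximizer $j$ satisfies $|j-A|\le C+1$.

**Small $\delta$.** Put $A=t+np+n/(12t-6)$ and let $C\ge1$. Suppose $\delta\le\delta_0$, where $\delta_0\le1/(12C)$ is small enough that $\lambda\le1$ and $p\ge\frac13$. All implied constants in this part are absolute, and in particular independent of $C$.

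Take $a=A\pm C$ and $b=n-a$. Then

$$p':=\frac{a-t}n=p+\frac1{12t-6}\pm\frac Cn\in\big[\tfrac14,\tfrac34\big],\qquad\delta|p'-p|\le\frac1n .$$

In particular $t<a<n$. Let $G(v)=g(v)/((a-v)(b+v))$. On $[t-1,t]$,

$$-(\log G)'(v)=\frac{v-1}{a-v}+\frac{v+1}{b+v}=\frac\delta{p'(1-p')}+O(1/n)=\lambda+O(1/n).$$

Let $\bar u$ be the mean of the density on $[0,1]$ proportional to $(t-1+u)G(t-1+u)$. Up to a factor $1+O(1/n)$, this is the density proportional to $(t-1+u)e^{-\lambda u}$. Therefore

$$\bar u=p+\frac V{t-1+p}+O(1/n)=p+\frac1{12t-6}+O(1/n),$$

where we used $\delta/t=1/n$. By (2.2), $D(a,b)$ has the sign of

$$(n+1)\bar u-(a-t+1)=\mp C+O(1).$$

Fix $C$ large enough, and then fix $\delta_0$. Now (∗) proves the theorem for $\delta\le\delta_0$.

**Large $\delta$.** Suppose $\delta>\delta_0$. Then $n/(12t-6)\le1/(6\delta_0)$, so it suffices to apply (∗) with $A=t+np$. Put

$$\eta=\tfrac12-\mu(4\delta_0)>0,\qquad C'=1+\frac1{2\eta\delta_0}.$$

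The theorem is trivial for bounded $n$, so assume $t\ge2$ and $C'+1\le\eta n/2$.

Let $a=A\pm C'$ lie in $(t,n)$, and put $x=a-t=np\pm C'$. The definition of $K$ gives

$$K(a,n-a)=\Big(1-\frac t{n-x}\Big)\int_0^1\exp\Big(\int_0^uL(r)\,dr\Big)du,\qquad L(r)=\frac{t-r}{x+r}+\frac{t+1-r}{n-x-r}.$$

We compare this with the following form of (5.1):

$$\Big(1-\frac t{n-np}\Big)\int_0^1e^{\lambda u}du=1 .$$

Let $\ell(y)=t/y+t/(n-y)$, so that $\ell(np)=\lambda$. For $0\le r\le1$,

$$\Big|\log\frac{L(r)}{\ell(x+r)}\Big|\le\frac2t\le\frac2{\delta_0n}=\frac{4\eta(C'-1)}n .$$

Both $np$ and $x+r$ lie in $(0,(1-\eta)n/2]$. On this interval,

$$(\log\ell)'(y)=-\frac{n-2y}{y(n-y)}\le-\frac{4\eta}n .$$

If $x=np-C'$, it follows that $L\ge\lambda$ on $[0,1]$, and hence $K>1$. If $x=np+C'$, then $L\le\lambda$, and hence $K<1$. By (2.1) and (∗), the proof is complete. ∎

## 6. Proof of Theorem 4

By the symmetry $t\leftrightarrow1-t$, assume $\frac12\le t<1$. Put $\kappa=1-t$, and write $v=r-\kappa$ inside integrals. For $a,b\ge1$ we have $J(a,b)=\int_0^1e^{\phi(u)}du$, where

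$$\phi(u)=-\log\Big(1+\frac\kappa a\Big)+\int_0^u\frac{1-v}{a-v}\,dr-\int_0^u\frac v{b+v}\,dr. \tag{6.1}$$

**Monotonicity for $t\le\frac23$.** Here $\frac13\le\kappa\le\frac12$. By Jensen's inequality it suffices to prove $\int_0^1\phi>0$. First,

$$\int_0^1(1-r)\frac v{b+v}\,dr\le\frac1b\int_0^1(1-r)v\,dr=\frac{1-3\kappa}{6b}\le0 .$$

Next, the weight $(1-r)(1-v)$ has mass $\frac\kappa2+\frac13\ge\frac76\kappa$, and the mean of $r$ under this weight is at least $\frac14$. Jensen's inequality and $\kappa/a\le\frac12$ give

$$\int_0^1\frac{(1-r)(1-v)}{a-v}\,dr\ge\frac{7\kappa/6}{a+\kappa-\frac14}\ge\frac{7\kappa/6}{a+\kappa/2}>\frac\kappa{\sqrt{a(a+\kappa)}}\ge\log\Big(1+\frac\kappa a\Big).$$

Hence $J(a,b)>1$, and the sequence is strictly increasing.

**The interval property for $t>\frac23$.** Now $0<\kappa<\frac13$. Bernoulli's inequality gives $J(1,b)\ge\frac3{2(1+\kappa)}>1$. So it suffices to show that, for fixed $n$ and real $2\le a\le n-1$, the function $\log J(a,n-a)$ is convex in $s=1/(n-a)$.

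Let $U$ have density $e^\phi/J$ on $[0,1]$. With subscripts denoting partial derivatives,

$$\frac{d^2}{ds^2}\log J=\mathbb E\,\phi_{ss}(U)+\operatorname{Var}\phi_s(U).$$

The last term of (6.1) is convex in $s$, because $-vs/(1+vs)$ is. Let $\psi(a,u)$ be the sum of the other two terms. Since $a=n-1/s$ is concave in $s$, it remains to show that $\mathbb E\psi_a\le0\le\mathbb E\psi_{aa}$.

Put $Q=\mathbb E\int_0^U(1-v)\,dr$. Using $0<a-v\le a+\kappa$, we find

$$\mathbb E\psi_a\le\frac{\kappa(1+\frac\kappa a)-Q}{(a+\kappa)^2},\qquad\mathbb E\psi_{aa}\ge\frac{2\big[Q-\kappa(1+\frac\kappa a)(1+\frac\kappa{2a})\big]}{(a+\kappa)^3}.$$

Since $\kappa/a\le\frac16$, both desired inequalities follow once $Q\ge\frac{91}{72}\kappa$.

We have $\partial_u\phi\ge-\frac12\ge-\frac1{2-u}$, so $e^{\phi(u)}/(2-u)$ is nondecreasing. Hence $U$ stochastically dominates a variable with density $\frac23(2-u)$, and

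$$Q\ge\int_0^1(1+\kappa-r)\frac{(1-r)(3-r)}3\,dr=\frac49\kappa+\frac{11}{36}\ge\frac{98}{72}\kappa .$$

This proves the interval property.

**Large $n$.** Fix $t>\frac23$. By (6.1),

$$J(a,b)=1-\frac{t-2/3}{2b}+O\Big(\frac1a+\frac1{b^2}\Big).$$

Taking $b=\lfloor\sqrt n\rfloor$ shows that the sequence has a strict descent for all large $n$. This completes the proof of (a).

Finally, $T_n(t)-T_{n-1}(t)$ has the sign of $K(n-1,1)-1$, and

$$K(n-1,1)=\frac1{1+t}\int_0^1\Big(1+\frac u{n-1-t}\Big)^{n-1}du\longrightarrow\frac{e-1}{1+t}.$$

For $u>0$ the integrand exceeds $e^u$, because $\log(1+y)>2y/(2+y)$ for $y>0$, and $u\le2t$. So $K(n-1,1)$ is always larger than its limit.

If $t\le e-2$, the last step is therefore a strict ascent. For large $n$ it follows a strict descent, so the sequence is not unimodal. If $t>e-2$, the last step is a descent for large $n$, and the interval property gives unimodality. ∎
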